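\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Oh}{\mathcal O}
\newcommand{\Ot}{\widetilde{\mathcal O}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Back}{\mathrm{Back}}

\title{Real-time validation of the $\pi$ and $\pi'$ failure functions in optimal space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Real-time validation of $\pi$ and $\pi'$ in optimal space}
\institute{}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
An integer array is read once, value by value. After each value we must say
whether the array read so far comes from the failure function of some word, and
how many letters such a word needs. We solve this problem deterministically and
in real time, both for the Morris-Pratt function $\pi$ and for the
Knuth-Morris-Pratt function $\pi'$, on a RAM with $\Theta(\log n)$-bit words.
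The algorithms use $\lambda n+o(n)$ bits, where
$\lambda=2\log_2\frac{1+\sqrt5}{2}\approx1.388$, or $\lambda n/2+o(n)$ bits if
the length $n$ is known in advance. Both constants are optimal, even for
deterministic algorithms with unlimited time. Previously, real-time validation
of $\pi$ took $\Oh(n\log\log n)$ bits, and for $\pi'$ constant time per value
was known only in the amortised sense. We also show that on a pointer machine
the optimal delay for $\pi$ is $\Theta(\log\log n)$.
\end{abstract}

\section{Introduction}
The pattern matching algorithms of Morris and Pratt~\cite{MP} and of Knuth,
Morris and Pratt~\cite{KMP} recover from a mismatch by consulting a table
computed from the pattern. The first uses the \emph{border array} $\pi$, the
second the \emph{strict border array} $\pi'$. These failure functions describe
the periods of all prefixes of the pattern and forget its actual letters.

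To \emph{validate} an integer array is to decide whether it is the failure
function of some word and, if it is, to find the least size of an alphabet over
which such a word exists. An \emph{online} algorithm answers after every input
value. Its \emph{delay} is the worst-case time spent on one value, and it works
in \emph{real time} if the delay is constant. We assume that the input cannot be
read again, so everything the algorithm remembers counts as its memory.

Border arrays can be validated online in linear time~\cite{Franek,DLL}.
Gawrychowski, Je\.z and Je\.z~\cite{GJJ09} gave a real-time algorithm using
$\Oh(n\log\log n)$ bits. They proved that $\Omega(n)$ bits are needed and left
the gap open. For $\pi'$ they gave an online algorithm with total time
$\Oh(n\log n)$, which they later reduced to $\Oh(n)$~\cite{GJJ14}. Both
algorithms for $\pi'$ keep the whole input, use suffix trees, and are analysed
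by amortisation. To our knowledge these are the best earlier bounds. It was also
asked in~\cite{GJJ09} whether a pointer machine can validate $\pi$ in real time.
On the combinatorial side, Cl\'ement and Giambruno~\cite{CG} showed that the
exponential growth rate of the number of border arrays is $\varphi^2$, where
$\varphi=(1+\sqrt5)/2$. We put $\lambda=\log_2\varphi^2$.

We first validate $\pi$ in real time with $\lambda n+o(n)$ bits
(Theorem~\ref{thm:pi}) and prove a matching lower bound
(Theorem~\ref{thm:lower}). The question about pointer machines has a negative
answer: with $\Oh(\log n)$-bit data fields the optimal delay is
$\Theta(\log\log n)$ (Theorem~\ref{thm:pointer}).

Our main result is that $\pi'$, too, can be validated in real time with the
optimal $\lambda n+o(n)$ bits (Theorem~\ref{thm:strict}). The difficulty is that
a prefix of $\pi'$ may be consistent with many border arrays. The earlier
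algorithms follow the largest of them and search for a replacement when it
fails. We follow all of them at once. Their last values form $\Oh(\log n)$
arithmetic progressions, and this logarithmic factor is cancelled by comparing
$\Theta(\log n)$ array entries at a time. Finally, if the length of the input is
known in advance, the optimal space for both problems is $\lambda n/2+o(n)$
bits, and it is again attained in real time (Theorem~\ref{thm:known}).

We use several known ideas. Storing $\pi'$ in order to validate $\pi$, and
exploiting the scarcity of its large values, come from~\cite{GJJ09}. The parsing
behind the constant $\lambda$ comes from~\cite{CG}. Progressions of candidates
are familiar from streaming pattern matching~\cite{BG}, computations that catch
up with the input from real-time matching~\cite{Galil}, and dictionaries of
short blocks from compressed storage~\cite{FV}.

\section{Preliminaries}
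Logarithms are binary, $\Ot$ hides polylogarithmic factors, and letters are
positive integers. We write $w[i\dd j)$ for $w[i\dd j-1]$. A number $p\ge1$ is a
\emph{period} of a sequence if any two entries at distance $p$ are equal. By the
periodicity lemma~\cite{FineWilf}, a sequence of length at least $p+p'$ with
periods $p,p'$ has period $\gcd(p,p')$. A \emph{border} of a word is a prefix
that is also a suffix. We identify it with its length, and call it \emph{proper}
if it is not the whole word.

Let $|w|=n$. For $1\le j\le n$, $\pi_w[j]$ is the longest proper border of
$w[1\dd j]$. For $0\le j<n$, $\pi'_w[j]$ is the longest proper border $b$ of
$w[1\dd j]$ with $w[b+1]\ne w[j+1]$, or $-1$ if there is none. Write $P=\pi_w$
and $X=\pi'_w$. Directly from the definition,
\begin{equation}\label{eq:copy}
\begin{gathered}
\text{if $b$ is a border of $w[1\dd j]$, $w[b+1]=w[j+1]$ and $X[j]<b$,}\\
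\text{then $X[j]=X[b]$.}
\end{gathered}
\end{equation}
Always $P[j+1]\le P[j]+1$. If the inequality is strict, we say that $P$
\emph{drops} at $j+1$. For $1\le j<n$ we have
\begin{equation}\label{eq:XfromP}
X[j]=\begin{cases}P[j]&\text{if $P$ drops at $j+1$,}\\
X[P[j]]&\text{otherwise.}\end{cases}
\end{equation}
Hence $P[j]=\max(X[j],P[j+1]-1)$, which unrolls to
\begin{equation}\label{eq:PfromX}
j-P[j]=\min\Bigl(n-P[n],\ \min_{j\le i<n}(i-X[i])\Bigr).
\end{equation}
Given any array $X[0\dd n)$ with $X[0]=-1$, we call a border array $P[1\dd n]$
\emph{consistent} with it if~\eqref{eq:XfromP} holds. The array $X$ is
\emph{valid} if such a $P$ exists. This is the property tested in $\pi'$
validation. By~\eqref{eq:PfromX}, a consistent array is determined by its last
value, and a larger last value gives a pointwise larger or equal array.

\begin{lemma}\label{lem:period}
If $w[1\dd j+1]$ has period $p$, then $X[j]<p$. If $x>y>z\ge0$ all occur in a
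sequence $q,X[q],X[X[q]],\ldots$, then $z<x-y$.
\end{lemma}
\begin{proof}
A proper border $b\ge p$ of $w[1\dd j]$ satisfies
$w[j+1]=w[j+1-p]=w[b+1-p]=w[b+1]$, so it is not $X[j]$. For the second claim,
$x-y$ is a period of $w[1\dd x]$, hence of $w[1\dd y+1]$, and $z\le X[y]$.\qed
\end{proof}

For $0\le q<n$ and a letter $c$, let $\delta(q,c)$ be the length of the longest
prefix of $w$ that is a suffix of $w[1\dd q]c$. Put $\delta(-1,c)=0$. Then
\begin{equation}\label{eq:delta}
\delta(q,c)=q+1\ \text{ if }c=w[q+1],\qquad
\delta(q,c)=\delta(X[q],c)\ \text{ otherwise.}
\end{equation}
Let $\Out(q)$ be the set of all values $\delta(q,c)$, and let
$\Back(q)=\Out(q)\setminus\{q+1\}$. Both sets contain $0$. A positive value $t$
is produced only by the letter $w[t]$. It follows that $\Out(0)=\{0,1\}$ and
\begin{equation}\label{eq:out}
\Out(q)=\bigl(\Out(P[q])\setminus\{P[q+1]\}\bigr)\cup\{0,q+1\}\qquad(q\ge1).
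\end{equation}
Thus $\Out(q)$ depends only on $P[1\dd q+1]$. The values that extend $P[1\dd n]$
to a longer border array are exactly those in $\Out(P[n])$. By~\eqref{eq:delta}
and Lemma~\ref{lem:period}, any $t_1>t_2>t_3>0$ in $\Out(q)$ satisfy
\begin{equation}\label{eq:three}
X[t_1-1]\ge t_2-1\qquad\text{and}\qquad t_3\le t_1-t_2 .
\end{equation}
In particular $t_3<t_1/2$, so $|\Out(q)|=\Oh(\log n)$.

The \emph{canonical word} $u$ of $P$ is built greedily, as in~\cite{DLL}. It
starts with $u[1]=1$. If $P[j]>0$ then $u[j]=u[P[j]]$. Otherwise $u[j]$ is the
least $c$ with $\delta(P[j-1],c)=0$. Then $\pi_u=P$, and no letter of $u$
exceeds
\begin{equation}\label{eq:alphabet}
\sigma(P)=\max\bigl(\{1\}\cup\{|\Back(P[j-1])|+1 : j>1,\ P[j]=0\}\bigr).
\end{equation}
No word $w$ with $\pi_w=P$ has fewer than $\sigma(P)$ letters: if $P[j]=0$, then
$w[j]$ and the letters $w[t]$ for positive $t\in\Out(P[j-1])$ are all different.

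\begin{lemma}\label{lem:branch}
Let $P,Q$ be consistent with $X[0\dd n)$. Suppose that they first differ at $h$,
and $P[h]>Q[h]$. Then both drop at $h$, and $P$ never drops after $h$. Moreover,
$X[j]\le j-h$ for $h\le j<n$, and $X[j]\le h-2$ for all $j<n$.
\end{lemma}
\begin{proof}
Let $q=P[h-1]=Q[h-1]$. As $Q[h]<P[h]\le q+1$, the array $Q$ drops at $h$. So
$X[h-1]=q\ne X[q]$, and $P$ drops there too. The canonical words $u,v$ of $P,Q$
agree before $h$ and differ at $h$. If $j\ge h$ and $X[j]>j-h$, then
$s=j-X[j]<h$ is a period of both $u[1\dd j]$ and $v[1\dd j]$. This gives
$u[h]=u[h-s]=v[h-s]=v[h]$, a contradiction. If the first drop of $P$ after $h$
were at $j+1$, we would have $X[j]=P[h]+j-h>j-h$, so there is no such drop.
Hence $u$ has period $h-P[h]\le h-1$, and Lemma~\ref{lem:period} gives the last
claim.\qed
\end{proof}

Consequently, once a value $q$ has occurred in $X$, all consistent arrays agree
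on their first $q+1$ entries. From then on $\Back(q)$, and $\delta(q,\cdot)$ for
the canonical word, do not depend on the choice of the array.

Our RAM has $\Theta(\log n)$-bit words and the usual arithmetic, including
multiplication and division, so the highest set bit of a word can be found in
constant time~\cite{FW}. Memory is initially zero. We allocate it consecutively
and, apart from reusing a few buffers, never free it. Inputs shorter than a
suitable constant are handled by brute force. A \emph{sparse table} is a
dictionary on $\Oh(\log n)$-bit keys, implemented as a trie of constant depth
whose nodes are arrays of size $\Oh(n^{1/10})$, cf.~\cite{TY}. Insertions and
lookups take constant worst-case time, and $\Ot(n^{3/4})$ keys occupy
$\Oh(n^{0.9})$ words.

\section{Online border array validation}\label{sec:pi}
Both of our algorithms store $X$ rather than $P$. We first show that $X$ has few
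different short factors. We then store it compactly and add a small index from
which the sets $\Back(q)$ can be read.

\subsubsection*{Short factors of $\pi'$}
Fix a word $u$. The \emph{trace} of a word $y$ of length $\ell$ is the sequence
whose $k$-th term is the length of the longest prefix of $u$ that is a suffix of
$y[1\dd k]$. Let $F_k$ be the Fibonacci numbers, with $F_1=F_2=1$, so that
$F_{2\ell+1}=\Theta(2^{\lambda\ell})$. The next proof adapts the parsing
of~\cite{CG}.

\begin{lemma}\label{lem:trace}
There are at most $F_{2\ell+1}$ traces of length $\ell$, and exactly that many
if $u$ consists of $\ell$ different letters.
\end{lemma}
\begin{proof}
Parse $y$ from right to left. Where the trace has value $b>0$, cut off the piece
$u[1\dd b]$. Where it has value $0$, cut off one letter and call it a blank. A
blank lies in no occurrence of a prefix of $u$, so replacing it by a letter
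outside $u$ preserves the trace. Hence the trace is determined by a composition
of $\ell$ with two kinds of parts of size $1$. The number $c_\ell$ of such
compositions satisfies $c_0=1$ and $c_\ell=c_{\ell-1}+\sum_{k<\ell}c_k$, so
$c_\ell=F_{2\ell+1}$. If the letters of $u$ are different, then in any
concatenation of pieces $u[1\dd b]$ contributes $1,\ldots,b$ to the trace and a
blank contributes $0$. So all compositions give different traces.\qed
\end{proof}

\begin{lemma}\label{lem:factors}
Let $X[0\dd n)$ be valid and $2\le2\ell\le D\le n$. There is $e\ge D$ such that
the following hold for $V=\{-1,\ldots,D-1\}\cup\{e\}$.
\begin{enumerate}
\item[(a)] All but $\Oh(n/D)$ entries of $X$ belong to $V$.
\item[(b)] In a factor of length $\ell$ over $V$, the set of positions of $e$ is
determined by the first and the last of them.
\item[(c)] $X$ has $\Oh(D^2\ell^3F_{2\ell+1})$ different factors of length
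$\ell$ over $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X=\pi'_w$, let $u=w[1\dd D]$, and let $p$ be the least period of $u$.

(a) Suppose $X[j]\ge D$ and put $s=j-X[j]$. Then $X[j]$ is the length of the
longest common prefix of $w$ and $w[s+1\dd n]$. So $u$ occurs at $s+1$, and $s$
determines $j$. If $p>D/2$, there are $\Oh(n/D)$ occurrences of $u$, and we take
$e=n$, a value that never occurs.

Otherwise let $e$ be the length of the longest prefix of $w$ with period $p$.
Each occurrence of $u$ lies in a maximal interval of $w$ with period $p$. These
intervals have length at least $D$ and overlap in fewer than $p$ positions, so
there are $\Oh(n/D)$ of them. Let the interval containing our occurrence end at
$r$. If $r-s\ne e$, then $X[j]=\min(r-s,e)$. Thus $X[j]\ne e$ implies $j=r$ or
$s=r-e$, which leaves at most two indices $j$ per interval.

(b) Let $X[j]=X[j']=e$ with $0<j'-j<\ell$. Then $p\le D/2$ and $j'-j$ is a
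period of $u$, so $p$ divides $j'-j$. Also $w[j-e+1\dd j']$ has period $p$.
Hence an occurrence of $w[1\dd e]$ ends at every $j''\equiv j\pmod p$ strictly
between $j$ and $j'$, and it is followed by $w[e+1-p]\ne w[e+1]$. So
$X[j'']\ge e$, which in a factor over $V$ means $X[j'']=e$.

(c) We may ignore the $D$ factors $X[i\dd i+\ell)$ with $i<D$. Let $\rho$ be the
trace of $w$ with respect to $u$. For $j\ge D$, the value $\rho_j$ determines
the borders $b<D$ of $w[1\dd j]$, and $\rho_{j+1}$ determines which of them
satisfy $w[b+1]=w[j+1]$. So $\rho_i,\ldots,\rho_{i+\ell}$ and the positions of
$e$ determine the factor.

Take the largest $k\in[0,\ell]$ with $\rho_{i+k}\ge k$. Then $w[i+1\dd i+k]$ is
a suffix of $u[1\dd\rho_{i+k}]$, so the triple $(\rho_i,k,\rho_{i+k})$
determines $\rho_i,\ldots,\rho_{i+k}$. The later terms agree with the trace of
$w[i+1\dd i+\ell]$. There are $\Oh(D^2\ell)$ triples, at most $F_{2\ell+1}$
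traces, and $\Oh(\ell^2)$ choices for the positions of $e$.\qed
\end{proof}

Taking $D=\lceil\sqrt n\rceil$, we see that $X$ has $\Oh(\sqrt n)$ different
values. Taking $D=\lceil n^{1/4}\rceil$, we see that it has $\Ot(n^{3/4})$
different factors of any length $\ell\le\frac18\log n+2$.

\subsubsection*{Organisation of memory}
\begin{lemma}\label{lem:store}
A growing valid array $X[0\dd n)$ can be kept in
$\lambda n+\Oh(n\log\log n/\log n)$ bits, so that appending and reading an entry
take constant worst-case time.
\end{lemma}
\begin{proof}
The indices in $[2^i,2^{i+1})$ form stage $i$. We cut it into \emph{blocks} of
length $\ell=\lceil i/8\rceil$, keeping an unfinished block explicitly. Let
$\beta$ be the bit length of $i^9F_{2\ell+1}$, computed during the previous
stage. For large $i$ we have $3\log i\le\beta\le i/2$. By
Lemma~\ref{lem:factors} with $D=i^2$ and the remark after it,
\begin{enumerate}
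\item[($*$)] the stage has $\Ot(2^{3i/4})$ different blocks, and all but
$\Oh(2^i/i^2)$ of its blocks belong to some set of size $\Oh(2^\beta/i^2)$.
\end{enumerate}
The algorithm does not need to know this set.

Each different block of the stage is kept once, with a counter of its
occurrences, in a \emph{dictionary}. The dictionary is a trie whose edges are in
a sparse table, and we follow or create one edge per input value. When a counter
reaches $2^{i-\beta}$, the block receives the next free $\beta$-bit code. This
happens at most $2^\beta$ times, and an array maps codes to dictionary entries.
By ($*$), only $\Oh(2^i/i^2)$ blocks arrive without a code. For each of these we
append a pointer to its dictionary entry to an overflow array.

Every block is represented by a slot of $\beta+1$ bits. Slots are allocated on
demand, in pages of $2^\beta$. A directory holds the address of each page and
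the length of the overflow array when the page was opened. A slot contains a
flag and either a code or an offset from that length. So all operations take
constant time. The used slots take $\lambda+\Oh(\log i/i)$ bits per entry of
$X$, and everything else takes $\Oh(2^i/i^2)$ words. Summing over the stages
gives the bound.\qed
\end{proof}

The next structure is static. We call it the \emph{index} for $N$.

\begin{lemma}\label{lem:index}
Let $G$ be consistent with the stored array $X[0\dd N)$, and let $g$ be its
canonical word. Given $G[N]$, in $\Oh(N)$ time we can build a structure that
returns
\begin{enumerate}
\item[(a)] any letter $g[j]$, and $\delta(x,c)$ for any value $x$ occurring in
$X[0\dd N)$, in constant time;
\item[(b)] the length $z$ of the longest common prefix of two given factors of
$X[0\dd N)$, in time $\Oh(z/\log N+\log N)$.
\end{enumerate}
The structure and its construction use $\Oh(N\log\log N/\log N)$ bits and
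$\Oh(N/\log^2N)$ further words.
\end{lemma}
\begin{proof}
There are $\Oh(N/\log N)$ blocks, of which $\Ot(N^{3/4})$ are different. We
treat the $\Oh(\log N)$ unfinished blocks as additional dictionary entries.

\emph{Access to $G$.} By~\eqref{eq:PfromX} we need the suffix minima of
$i-X[i]$. For every suffix of a dictionary entry, store the relative position of
its minimum, which does not depend on where the block occurs. Join every
$\lceil\log N\rceil$ consecutive blocks into a superblock. For each block store,
in $\Oh(\log\log N)$ bits, the relative position of the minimum over the later
blocks of its superblock. For each superblock store the minimum over all later
superblocks. One scan from right to left computes all this, and then $G[j]$ is
available in constant time.

\emph{The function $\delta$.} A letter $g[j]$ can be found slowly as follows.
While $G[j]>0$, replace $j$ by $1+((j-1)\bmod(j-G[j]))$. This preserves the
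letter and at least halves $j-1$. When $G[j]=0$, the letter is the least $c$
with $\delta(X[j-1],c)=0$.

Process the $\Oh(\sqrt N)$ values $x$ of $X$ in increasing order. For each,
store $\delta(x,c)$ for the $\Oh(\log N)$ letters of $g$, and the least $c$ with
$\delta(x,c)=0$. By~\eqref{eq:delta} this requires only $\delta(X[x],\cdot)$ and
$g[x+1]$, and both are obtained from smaller values.

\emph{Access to $g$.} Let $T=\lceil\log N\rceil^2$. In a sparse table store
$g[t]$ for all $t\le T$ and for all positive $t\in(x-T,x]$, where $x$ ranges
over the values of $X$. Cover $[1,N]$ by $\lceil N/T\rceil$ intervals $(y-T,y]$.
For each of them, while $G[y]\ge T$, replace $y$ by
$T+((y-T)\bmod(y-G[y]))$. This preserves the factor of $g$ in the interval and
at least halves $y-T$. Store the final $y$.

A query is thereby reduced to a position $j\in(y-T,y]$ with $G[y]<T$. If
$G[j]=0$, the letter is stored with the value $X[j-1]$. Otherwise
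$g[j]=g[G[j]]$, and this letter is in the sparse table. Indeed, if $G$ has no
drop in $(j,y]$, then $G[j]<T$. If its first drop there is at $j'+1$, then
$G[j]=X[j']-(j'-j)$ with $j'-j<T$.

\emph{Common prefixes.} Insert into one trie all factors of the dictionary
entries, and all factors of $X$ of length at most $\lceil\log N\rceil$ that
start at an index at most $\sqrt N$. Record the node reached by each of these
$\Ot(N^{3/4})$ factors. Two of them are equal exactly when their nodes are
equal. To answer a query, repeatedly compare the longest next pieces that are
recorded on both sides, and scan the first unequal pair entry by entry. Every
comparison but the last advances by $\lceil\log N\rceil$, or reaches on one side
the end of a block beyond $\sqrt N$. All but $\Oh(\log N)$ of those blocks have
length $\Omega(\log N)$, which gives the time bound.\qed
\end{proof}

\subsubsection*{Validating input}
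Put $L=\lceil\log N\rceil^5$. For each value $x<N-L$ of $X[0\dd N)$ and each
pair $c,c'$ of letters of $g$, we add to the index a \emph{record} for the set
\[
K(x,c,c')=\{\delta(x,c''):c''\notin\{c,c'\}\}.
\]
It holds the size of this set and the least $c''\notin\{c,c'\}$ with
$\delta(x,c'')=0$, and it supports membership tests through a sparse table. All
records together take $\Ot(\sqrt N)$ time to build.

Let $N_k=\lceil(5/4)^k\rceil$. The index for $N_k$ is built, a constant number
of operations at a time, while $n$ grows from $N_k$ to $N_{k+1}$. It is used
until the next one is ready. So the index in use satisfies $N\le n\le1.6N$, and
in particular
\begin{equation}\label{eq:fresh}
n/2+L\le N\le n .
\end{equation}
With each index we maintain $\mu=\min_{N\le i<n}(i-X[i])$. All indexes together
take $\Oh(n\log\log n/\log n)$ bits. The next lemma shows that an index this far
out of date is sufficient.

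\begin{lemma}\label{lem:back}
Assume~\eqref{eq:fresh}. Let $P$ be consistent with $X[0\dd n)$ and have
canonical word $u$. Suppose that $G$ is either $P[1\dd N]$ or the smallest array
consistent with $X[0\dd N)$. Given $q=P[n]$, in constant time we can find any
letter $u[j]$ with $j\le q+1$, and a record for a set $K$ such that
$\Back(q)=\{X[q]+1\}\cup K$.
\end{lemma}
\begin{proof}
The word $u$ has period $n-q$. Reducing $j$ modulo this period gives a position
at most $\min(q+1,n-q)\le N$. The word $u[1\dd N]$ has period $p=N-P[N]$, which
equals $\min(n-q,\mu)$ by~\eqref{eq:PfromX}. Reducing again gives a position
$j'\le p$ with $u[j']=u[j]$. If $P[1\dd N]=G$, then $u[j']=g[j']$. Otherwise let
$h$ be the first position where these arrays differ. Lemma~\ref{lem:branch}
gives $p=h-P[h]<h$, so again $u[j']=g[j']$.

Let $x=X[q]$ and $c=u[q+1]$. If $x=-1$, then $\Back(q)=\{0\}=K(-1,c,c)$.
Otherwise $u[x+1]\ne c$, and applying~\eqref{eq:delta} twice gives
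\[
\Back(q)=\{x+1\}\cup K(X[x],c,u[x+1]).
\]
By Lemma~\ref{lem:period}, $x<\min(q,n-q)\le N-L$. So $X[x]$ occurs in
$X[0\dd N)$ and the record exists. By the remark after Lemma~\ref{lem:branch},
$\delta(X[x],\cdot)$ is the same for $u$ as for $g$.\qed
\end{proof}

The record also yields $|\Back(q)|$ and the least $c''$ with $\delta(q,c'')=0$.

\begin{theorem}\label{thm:pi}
The function $\pi$ can be validated deterministically in real time with
$\lambda n+\Oh(n\log\log n/\log n)$ bits. After each value the algorithm outputs
the minimum size of the alphabet and the next letter of a word attaining it.
\end{theorem}
\begin{proof}
Check that $P[1]=0$, and build the indexes with $G=P[1\dd N]$. Let $q=P[n]$ and
let $t$ be the next value. If $t=q+1$, accept and append $X[q]$ to $X$.
Otherwise accept if and only if $t\in\Back(q)$, and append $q$.
Lemma~\ref{lem:back} provides this test, the next letter of the canonical word,
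and the number needed to update~\eqref{eq:alphabet}.\qed
\end{proof}

\subsubsection*{Lower bounds}
The first bound sharpens the $\Omega(n)$ bound of~\cite{GJJ09}. For $\pi$ it
uses the same kind of continuation.

\begin{theorem}\label{thm:lower}
A deterministic algorithm that validates $\pi$ or $\pi'$ correctly on inputs of
length $2n+1$ uses at least $\lambda n-\Oh(\sqrt n)$ bits after some prefix of
length $n$.
\end{theorem}
\begin{proof}
Let $u$ consist of $\ell=\lfloor\sqrt n\rfloor$ different letters. Consider the
words $u\#_1y_1\#_2y_2\cdots$, cut to length $n$, where $|y_i|=\ell$ and each
$\#_i$ occurs once. On $y_i$ the border array equals the trace of $y_i$. By
Lemma~\ref{lem:trace} there are thus at least $2^{\lambda n-\Oh(\sqrt n)}$
border arrays of length $n$. A valid input can always be extended, so it
suffices to separate prefixes by continuations of length at most $n+1$.

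For $\pi$, let $P,Q$ first differ at $h$, with $t=P[h]>Q[h]$. Append
$0,1,\ldots,h-1,t$. The result is valid exactly when $t\in\Out(h-1)$.
By~\eqref{eq:out} this holds for $Q$ and fails for $P$.

For $\pi'$, let $|w|=n$ and $X=\pi'_{w\#w\$}$, where $\#$ and $\$$ are new
letters. The prefix $X[1\dd n]$ has the valid continuation
$X[n+1\dd2n+1]=X[0],\ldots,X[n-1],n$. Suppose $\pi'_v$ has these values at these
positions. Then $v[1\dd2n+1]$ has the border $n$. So for $j<n$ the word
$v[1\dd n+1+j]$ has the border $j$, and $v[j+1]=v[n+2+j]$. Now~\eqref{eq:copy}
gives $\pi'_v[j]=X[j]$. Hence the continuation is invalid after every prefix
that differs from $X$ before position $n$. Finally, by~\eqref{eq:PfromX}, at
most $n$ border arrays share the same $X[0\dd n)$.\qed
\end{proof}

By a \emph{pointer machine} we mean a deterministic machine with a constant
number of registers, whose memory cells each hold a constant number of pointers
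and $\Oh(\log n)$ bits of data. Input values arrive as data, and any operations
on data are allowed. Pointers can only be followed, copied, tested for equality,
or obtained by creating a cell.

\begin{theorem}\label{thm:pointer}
On a pointer machine, validating $\pi$ or $\pi'$ requires delay
$\Omega(\log\log n)$. For $\pi$, delay $\Oh(\log\log n)$ suffices.
\end{theorem}
\begin{proof}
Let $k=\lfloor\frac12\log n\rfloor-1$. Let $w_0$ be empty and
$w_{i+1}=w_iy_iw_i$ for $i<k$, where $y_i$ consists of different new letters,
$1\le|y_i|\le2^i$ and $|y_{k-1}|=1$. Then $|w_k|\le4^k$. Put $q=|w_{k-1}|$. The
proper borders of $w_k$ are $w_0,\ldots,w_{k-1}$, and they are followed by
different letters. So $\Back(q)=\{0\}\cup\{|w_i|+1:i<k-1\}$, and the choices of
lengths give $2^{\Omega(k^2)}$ different sets.

After the input $\pi_{w_k}$, the valid next values are $\Back(q)\cup\{q+1\}$.
For $\pi'$ take the input $X=\pi'_{w_k\#}$, which ends with $X[2q+1]=q$. By
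Lemma~\ref{lem:branch}, two consistent arrays cannot first differ at
$h\le2q+1$, since this would require both $q\le h-2$ and $q\le2q+1-h$. So their
last values form the set $\Back(q)$. By~\eqref{eq:XfromP} the set of valid next
values contains $\Back(q)$ and has at most $2k$ elements, so it arises from at
most $2^{2k}$ of our choices. In both problems there are therefore
$2^{\Omega(\log^2n)}$ different sets of valid next values.

A machine with delay $d$ can inspect only the $2^{\Oh(d)}$ cells within distance
$d$ of its registers. These cells and the registers are described, up to
isomorphism, by $2^{\Oh(d)}\log n$ bits, and they determine which next values
are accepted. Thus $2^{\Oh(d)}\log n=\Omega(\log^2n)$.

For the upper bound, keep a cell for each $q$, pointing to a balanced search
tree of $\Out(q)$. The key $t$ carries a pointer to the cell for $t$. On reading
$P[n+1]$, search for it in the tree of $P[n]$. Then create the cell for $n+1$
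and obtain the tree of $n$ from~\eqref{eq:out} by path copying~\cite{ST}. Each
tree has $\Oh(\log n)$ keys.\qed
\end{proof}

\section{Online strict border array validation}\label{sec:strict}
\subsubsection*{Overview of the algorithm}
At \emph{time} $n$ we know $X[0\dd n)$. Let $M_n$ be the set of last values of
the consistent border arrays. We call its elements \emph{states}. The input is
valid as long as $M_n\ne\emptyset$. We have $M_1=\{0\}$, and
by~\eqref{eq:XfromP}, on reading $a=X[n]$,
\begin{equation}\label{eq:step}
M_{n+1}=\{b+1:b\in M_n,\ X[b]=a\}\ \cup\
\begin{cases}\Back(a)&\text{if }a\in M_n,\\ \emptyset&\text{otherwise.}\end{cases}
\end{equation}
We say that the first set is obtained by \emph{advancing} $M_n$. If $a\in M_n$,
the elements of $\Back(a)$ are \emph{born} at time $n+1$.

We carry out~\eqref{eq:step} exactly. We show that $M_n$ splits into
$\Oh(\log n)$ groups, each of which can be advanced in constant time. To advance
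nearly all of them together, we prepare a trie of the next $L$ values that each
group expects. By Lemma~\ref{lem:index}(b) this takes only $\Oh(L)$ time.

A \emph{group} is a single number, or an arithmetic progression
$b_1>\dots>b_r\ge d$ with difference $d$ such that $X[d\dd b_1)$ has period $d$.
Consecutive elements of a group again form a group. The \emph{ranges} are the
interval $[0,4)$ and the intervals $[c2^k,(c+1)2^k)$ for $c\in\{4,5,6,7\}$ and
$k\ge0$.

\begin{lemma}\label{lem:groups}
Let $R$ be a range. After the four largest and the five smallest elements are
removed from $M_n\cap R$, the rest is empty or a group.
\end{lemma}
\begin{proof}
For a state $b$ let $P_b$ be its consistent array. Call $b$ \emph{upper} if
$b\ne\min M_n$. By Lemma~\ref{lem:branch}, an upper state $b$ has a last drop
$h(b)$, and this is the first position at which $P_b$ differs from the array of
any smaller state. Put $t(b)=P_b[h(b)]$. This is a positive element of
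$\Back(X[h(b)-1])$, we have $b=t(b)+n-h(b)$, and
\begin{equation}\label{eq:upper}
X[h(b)\dd n)=X[t(b)\dd b),\qquad X[j]\le j-h(b)\quad\text{for }h(b)\le j<n.
\end{equation}
Let $b>b'$ be upper states. Then $h(b)\le h(b')$, because $P_{b'}$ lies between
$P_b$ and the smallest consistent array. If $h(b)<h(b')$, then
$t(b')\le X[h(b')-1]<h(b')-h(b)$ by~\eqref{eq:upper}. Therefore
\begin{equation}\label{eq:origin}
h(b)<h(b')\quad\Longrightarrow\quad t(b)<b-b' .
\end{equation}
We may assume that $R\ne[0,4)$. Let $\Delta$ be the length of $R$, so that its
elements are at least $4\Delta$.

\emph{At most four upper states in $R$ have the same $h(b)$.} Suppose five of
them have $h(b)=h$. Let $t_1>\dots>t_5$ be their values $t(b)$, and let
$\alpha=n-h$. By~\eqref{eq:three}, $t_3\le t_1-t_2<\Delta$, so $\alpha>3\Delta$.
By~\eqref{eq:upper}, $X[t_5\dd t_4+\alpha)$ has period $t_4-t_5$. All its
entries thus occur in $X[t_5\dd t_4)$ and are less than $t_4-1$. But one of them
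is $X[t_3-1]$, which is at least $t_4-1$ by~\eqref{eq:three}.

Let $b_0$ be the largest state in $R$. Among the upper states in $R$, discard
those with the earliest and those with the latest $h(b)$, and call the others
\emph{inner}. They are consecutive elements of $M_n$. It suffices to show that
they form a group, and we may assume that there are at least two.

\emph{All inner states have the same $t(b)$ and the same $X[h(b)-1]$.} For an
inner $b$ put $t=t(b)$ and $p=b_0-b$. Then $p<\Delta$, and $t<\Delta$
by~\eqref{eq:origin}. Since $h(b)>h(b_0)$, comparing~\eqref{eq:upper} for $b$
and for $b_0$ shows that $X[t\dd b_0)$ has period $p$, and that
\begin{equation}\label{eq:leftend}
X[t-1+p]=X[h(b)-1]\ge t>X[t-1].
\end{equation}
Let another inner state have parameters $t'\ge t$ and $p'$. The two periods give
\[
X[t'-1+p]=X[t'-1+p+p']=X[t'-1+p'].
\]
If $t'>t$, the left side equals $X[t'-1]$, which
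contradicts~\eqref{eq:leftend} for $t'$. So $t'=t$, and then the same equality
shows that the values $X[h(b)-1]$ agree. Denote the common values by $t$ and
$q$.

\emph{The inner states are equally spaced.} Let $\gamma$ be the greatest common
divisor of their numbers $p$. By the periodicity lemma, $X[t\dd b_0)$ is a
prefix of an infinite sequence $U[0],U[1],\ldots$ with period $\gamma$. Let
$b_1>\dots>b_r$ be the inner states and $h_i=h(b_i)$. The $h_i$ are congruent
modulo $\gamma$, and every $X[h_i\dd n)$ is a prefix of $U$.

Apply the rule~\eqref{eq:step} to the set $Q_0=\Back(q)$ and the inputs
$U[0],U[1],\ldots$, obtaining $Q_1,\ldots,Q_{n-h_1}$. The rule is monotone, so
$Q_x\subseteq M_{h_i+x}$ whenever $h_i+x\le n$. Let $d$ be the least positive
multiple of $\gamma$ with $U[d-1]\in Q_{d-1}$. Fix $i<r$. By
Lemma~\ref{lem:branch} the array $P_{b_{i+1}}$ drops at $h_i$, so its values
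from $h_i$ on lie in $Q_0,Q_1,\ldots$ It drops again at $h_{i+1}$. Hence $d$
exists, $d\le h_{i+1}-h_i$, and $U[d-1]=U[h_{i+1}-h_i-1]=q$.

It follows that $t$ is born at time $h_i+d$. As $X[h_i+d\dd n)$ is a prefix of
$X[t\dd b_0)$, this state is advanced until time $n$, when it equals
$b_i-d\ge b_{i+1}$. No state lies strictly between $b_{i+1}$ and $b_i$, so
$b_i-b_{i+1}=d$. Finally, $t<d<\Delta$ by~\eqref{eq:origin}, so $b_r\ge d$ and
$X[d\dd b_1)$ has period $d$.\qed
\end{proof}

The \emph{normal form} of $M_n$ lists, for each range, these at most nine single
states and the remaining group.

\subsubsection*{Information stored}
We keep $X$ and the indexes as in Section~\ref{sec:pi}, now with
$G[N]=\min M_N$. The set $M_n$ is kept as the union of a constant number of
\emph{parts}. Each part can be advanced, tested for membership, and asked for
its minimum and maximum, all in constant time. There are three kinds of parts.

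The first kind is a single group. Here $X[b_2]=\dots=X[b_r]$, so to advance it
we read only $X[b_1]$ and $X[b_2]$. The result is again a group or empty: if all
elements survive, then $X[b_1]=X[b_2]$ and the period extends by one entry.

For the second kind, call $X[b\dd b+L)$ the \emph{template} of $b\le N-L$. A
\emph{bundle} is a collection of groups in $[0,N-L]$. Each group lies in one
range, each range contains $\Oh(1)$ groups, and all elements of a group have the
same template.

\begin{lemma}\label{lem:bundle}
After $\Oh(L)$ preparation time, a bundle can serve as a part for $L$ steps. A
step changes only $\Oh(1)$ words, kept outside the prepared structure.
\end{lemma}
\begin{proof}
Insert the $\Oh(\log N)$ templates one by one into a compacted trie, whose edge
labels are references to $X$. An insertion meets $\Oh(\log N)$ edges and matches
at most $L$ entries. By Lemma~\ref{lem:index}(b) it takes
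$\Oh(L/\log N+\log^2N)$ time. At each node store the set of groups below it as a
bit vector, together with their least and greatest element.

To find a child in constant time, regard the $\Oh(\log N)$ pairs (node, first
entry of an outgoing edge) as $\Oh(\log N)$-bit integers. The product of their
differences has $\Oh(\log^3N)$ bits. Since
$\mathrm{lcm}(1,\ldots,z)=2^{\Omega(z)}$, the integers are different modulo some
number of size $\Oh(\log^3N)$, as in~\cite{FKS}. We find it by trial in
$\Oh(\log^5N)$ time and index an array by the residues.

We advance the bundle by moving one entry down the trie. If this is impossible,
the part becomes empty. After $x$ steps it consists of the groups below the
current position, shifted by $x$. To test whether it contains $a$, inspect the
$\Oh(1)$ groups in the range of $a-x$ and their bits.\qed
\end{proof}

The third kind is a \emph{small set}: a subset of $[0,5L]$ that meets each range
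in a union of at most ten arithmetic progressions. It has a code of
$\Oh(\log^2L)$ bits, so there are $N^{o(1)}$ codes. We add to the index tables
for membership, minimum and maximum. A further table maps small sets $S,S'$ and
numbers $a,t$ to a code of
\[
\{b+1:b\in S,\ X[b]=a\}\cup S'\cup\{t\},
\]
whenever this set is small. Here $S'$ and $t$ may be omitted, and all $a>5L$ are
treated as one value. The tables are filled by brute force in $N^{o(1)}$ time.

We also extend the records. By~\eqref{eq:three}, each set $K=K(x,c,c')$ has at
most four elements per range, so its elements form a bundle of singletons. We
store this bundle, already prepared, and the codes of $K\cap[0,\theta]$ for all
$\theta\le5L$. This takes $\Ot(\sqrt N)$ time and space in total.

\subsubsection*{Update}
A \emph{simulation} starts from the normal form of $M_m$, uses a single index,
and performs at most $L$ steps. At time $n$ it has the threshold
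$\theta_n=4L+n-m$ and the following parts:
\begin{itemize}
\item the small set $S=M_n\cap[0,\theta_n]$;
\item the \emph{old} parts, namely one bundle and $\Oh(1)$ single groups, which
initially hold the states above $4L$;
\item the \emph{new} parts, namely one bundle and one single state, which are
initially empty.
\end{itemize}
It processes the value $a=X[n]$ as follows.

\medskip\noindent\textsc{Step}$(a)$
\begin{enumerate}
\item Reject unless $-1\le a<n$. Test whether some part contains $a$.
\item Advance all parts.
\item If the test succeeded, find $\Back(a)=\{X[a]+1\}\cup K$ by
Lemma~\ref{lem:back}, and add $\Back(a)\cap[0,\theta_{n+1}]$ to $S$. If moreover
$a>\theta_n$, replace the new parts by the bundle of $K$ and the state $X[a]+1$.
\item Reject if all parts are empty.
\end{enumerate}
The changes to $S$ in lines 2 and 3 are made together, by one table lookup.

\begin{lemma}\label{lem:simulation}
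A simulation can be started in $\Oh(L)$ time. Each step takes constant time, and
at time $n$ the union of the parts is $M_n$.
\end{lemma}
\begin{proof}
To start, cut the groups of the normal form at $4L$ and encode the states up to
$4L$ as $S$. Groups with an element above $N-L$ lie in $\Oh(1)$ ranges, because
$m\le2N$. They become single parts. The other singletons go to the bundle.

Consider any remaining group $b_1>b_2>\cdots$ with difference $d$. Compare the
templates of $b_1$ and $b_2$ by Lemma~\ref{lem:index}(b). If they are equal,
then $X[d\dd b_1+L)$ has period $d$, and the whole group goes to the bundle. If
they differ and $d\ge L$, then $b_2,b_3,\ldots$ have equal templates, and the
group goes to the bundle in two pieces. Otherwise it becomes a single part.

The last case occurs only $\Oh(1)$ times. For such a group there is
$E\in[b_1,b_1+L)$ such that $X[d\dd E)$ has period $d$ and $X[E]\ne X[E-d]$. If
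another one had parameters $d'$ and $E'>E$, then, as $d,d'<L$ and $E>4L$,
\[
X[E]=X[E-d']=X[E-d'-d]=X[E-d],
\]
a contradiction. So all these groups have the same $E$. Their largest elements
lie in $(E-L,E]$ and exceed $4L$, hence lie in $\Oh(1)$ ranges. The
$\Oh(\log N)$ comparisons and Lemma~\ref{lem:bundle} take $\Oh(L)$ time.

A step performs a constant number of constant-time operations. We check that it
follows~\eqref{eq:step}. The threshold grows by one in each step, as does every
advanced state, so $S$ is updated correctly. If $a\le\theta_n$, then all of
$\Back(a)$ goes to $S$. It remains to see that line 3 loses no state when it
replaces the new parts. Suppose one of them holds a state $b$ after line 2. This
state descends, by advancing alone, from one born at a time $h$ with
$m<h\le n$. Since $0\in\Back(a)\subseteq M_{n+1}$ and $b>0$, it is an upper
state of $M_{n+1}$ with $h(b)=h$. Then~\eqref{eq:upper} gives
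$a=X[n]\le n-h<\theta_n$, so no replacement takes place.\qed
\end{proof}

\subsubsection*{Running time}
At any moment one simulation is in charge. It answers the input, and each
accepted value is appended to $X$. Every $\lfloor L/4\rfloor$ steps we copy its
$\Oh(1)$ changing words. With its prepared structures, they describe the current
set $M_m$ as a union of $\Oh(\log N)$ progressions. By Lemma~\ref{lem:groups},
the normal form is determined by the six largest and the six smallest elements
in each range, so it can be computed in $\Oh(\log^2N)$ time.

During the next $\lfloor L/4\rfloor$ steps we compute this normal form, start a
new simulation from it, and replay to that simulation the values accepted since
time $m$. This is $\Oh(L)$ work, so a constant number of operations per step
lets it catch up. It then takes charge for one further interval.

Each simulation uses the newest index that is ready at its starting time. The
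value of $L$ changes by a factor less than two from one index to the next, so no
simulation performs more than $L$ steps, and~\eqref{eq:fresh} holds throughout.
A constant number of reusable buffers of $\Oh(L)$ words per index suffices.

\subsubsection*{Size of the alphabet}
As observed in~\cite{GJJ09}, the largest consistent array needs the fewest
letters. Indeed, by Lemma~\ref{lem:branch} it has no zero at or after its first
difference from another consistent array, so it minimises~\eqref{eq:alphabet}.
Let $\sigma_n$ be this minimum at time $n$. It never decreases, since a prefix
of a consistent array is consistent.

Call $j\le n$ \emph{open} if states were born at time $j$ and $X[i]\le i-j$ for
all $j\le i<n$. Put $f(j)=|\Back(X[j-1])|+1$ and $s_n=n-\max M_n$.
By~\eqref{eq:PfromX}, the zeros of the largest consistent array, other than the
one at position $1$, are at the open positions $j\le s_n$. Thus
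\[
\sigma_n=\max\bigl(\{1\}\cup\{f(j):j\text{ is open},\ j\le s_n\}\bigr).
\]
Every open $j$ has $f(j)\le\sigma_n+1$, because the $f(j)-1$ positive elements
of $\Out(X[j-1])$ are produced by different letters of the word. So it is enough
to keep $\sigma=\sigma_n$ and the first open position $z$ with $f(z)>\sigma$,
where $z=\infty$ if there is none. After accepting $a=X[n]$ we do the following.
\begin{enumerate}
\item If $z>n-a$, set $z=\infty$. The positions in $(n-a,n]$ are no longer open,
and the earlier ones are unaffected.
\item If $z\le s_{n+1}$, increase $\sigma$ by one and set $z=\infty$. No open
$j\le n$ now has $f(j)>\sigma$.
\item If states were born at time $n+1$ and $f(n+1)>\sigma$, set $\sigma=f(n+1)$
when $s_{n+1}=n+1$, and $z=\min(z,n+1)$ otherwise.
\end{enumerate}
The parts supply $\max M_{n+1}$, and Lemma~\ref{lem:back} supplies $f(n+1)$. We
have proved the main result.

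\begin{theorem}\label{thm:strict}
The function $\pi'$ can be validated deterministically in real time with
$\lambda n+\Oh(n\log\log n/\log n)$ bits. After each value the algorithm outputs
the minimum size of the alphabet.
\end{theorem}

\subsubsection*{Input of known length}
Theorem~\ref{thm:lower} matches these bounds when the algorithm must be ready
for the input to continue. If the end is announced, half of the memory can be
saved.

\begin{theorem}\label{thm:known}
If the input length $n_0$ is known in advance, the algorithms of
Theorems~\ref{thm:pi} and~\ref{thm:strict} can be run in real time with
$\lambda n_0/2+o(n_0)$ bits. Every deterministic algorithm for either problem
needs $\lambda n_0/2-\Oh(\sqrt{n_0})$ bits.
\end{theorem}
\begin{proof}
The lower bound follows from the proof of Theorem~\ref{thm:lower} with
$n=\lfloor(n_0-1)/2\rfloor$.

For the upper bound let $D=\lceil\log n_0\rceil^5$ and
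$H=\lceil n_0/2\rceil+D$. In the case of $\pi$, put $M_n=\{P[n]\}$. Store only
$X[0\dd H)$ by Lemma~\ref{lem:store}. In place of the first index with $N\ge H$
build the index for $H$, and build no more. It satisfies~\eqref{eq:fresh} until
the end. Keep the last $2D$ entries of $X$ in a cyclic buffer, which suffices
for replaying. The only other entries outside $X[0\dd H)$ that the algorithms
read are $X[b]$ for states $b\in M_n$. We recover them from two structures.

First, store the array $Y$ obtained from $X$ by replacing all entries below $D$
by $-1$. Use the scheme of Lemma~\ref{lem:store} with a single stage, with
$i=\lceil\log(n_0+1)\rceil$ and $\beta=\lceil4\log i\rceil$. Condition ($*$)
holds by Lemma~\ref{lem:factors}(a) and (b), and because $Y$ has no more
different blocks than $X$. So $Y$ takes $o(n_0)$ bits. Second, store $s_{n'}$
for every multiple $n'$ of $D$. By~\eqref{eq:step} the sequence $s_n$ never
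decreases, and the same is true for $\pi$.

Let $b\in M_n$ with $b\ge H$, and suppose $X[b]$ is not in the buffer. A
simulation lags by at most $D$ steps, so there is a multiple $n'$ of $D$ with
$b<n'\le n$. Put $s=s_{n'}\le s_n\le n-b\le n_0/2$. If $Y[b]\ne-1$, then
$X[b]=Y[b]$. Otherwise let $b'=D+((b-D)\bmod s)$, so that $X[b]<D\le b'<H$. Some
word $w$ of length $n'$ with $\pi'_w=X[0\dd n')$ has period $s$. In it, $b'$ is
a border of $w[1\dd b]$ and $w[b'+1]=w[b+1]$. Hence $X[b]=X[b']$
by~\eqref{eq:copy}.\qed
\end{proof}

\subsubsection*{Remarks}
Some authors complete the strict border array by setting $\pi'_w[n]=\pi_w[n]$
for $n=|w|$. The input $X[1\dd n]$ is a complete array in this sense exactly
when $X[n]\in M_n$, which is tested in line 1 of \textsc{Step}. So validity
under this convention is decided in real time as well.

Unlike the algorithm for $\pi$, the algorithm for $\pi'$ does not output letters
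as it goes, since later values may rule out the array from which they came. At
any time, however, \eqref{eq:PfromX} recovers from $\max M_n$ a border array
whose canonical word has the fewest letters.

\section*{Open problems}
Can $\pi'$ be validated with delay $\Oh(\log\log n)$ on a pointer machine?
Theorem~\ref{thm:pointer} gives only the lower bound. On the RAM, it remains to
determine how far the lower-order term $\Oh(n\log\log n/\log n)$ can be reduced
while the delay stays constant.

\end{document}
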